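\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\sm}{\wedge}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Nd}{\check{N}}
\newcommand{\Cd}{\check{C}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Recovering a compact Lie group from its free spectra.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the category of free $G$-spectra determines the compact Lie
group $G$ up to a canonical finite normal subgroup. No smash product and no
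preferred generator are needed. The category always determines the identity
component of $G$ and the $p$-completions of $BG$. It determines $G$ itself
whenever the centralizer of the identity component is nilpotent, and in
particular whenever $G$ is connected or has nilpotent component group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
Let $G$ be a compact Lie group with identity component $G_e$. The cohomology
theories on free $G$-spaces are represented by free $G$-spectra, and these
form a stable homotopy theory $\Sp^{BG}$. A classification of such homotopy
theories has two parts: to describe $\Sp^{BG}$ for each $G$, and to decide
when two groups give the same answer.

Rationally, Greenlees and Shipley \cite{GSconn, GS} proved that $\Sp^{BG}$
is modelled by the torsion modules over the twisted group ring
$H^*(BG_e;\Q)[\pi_0G]$. They point out that this model cannot see the
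extension of $\pi_0G$ by $G_e$, so that $O(2)$ and $Pin(2)$ have the same
free rational spectra. It sees little of $G_e$ either. For instance it
identifies $U(n)$ with $S^1\times SU(n)$, and $Sp(n)$ with $SO(2n+1)$.

One would like to know whether this information is absent from the cohomology
theories themselves, or is only lost on rationalizing. Since free $G$-spectra
are modules over the spherical group ring $\bS[G]$, this is the derived Morita
form of the isomorphism problem for group rings. The difficulty is that an
equivalence need not respect the free cell, the trivial module or the smash
product, so there is no evident way to get back to $BG$.

\subsection{Results}
The centralizer $C_G(G_e)$ has centre of finite index, so its commutator
subgroup is finite. Its lower central series therefore stops at a finite
normal subgroup of $G$, which we call $R(G)$. This subgroup is trivial
precisely when $C_G(G_e)$ is nilpotent.

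\begin{thm}
\label{thm:main}
Suppose $G$ and $H$ are compact Lie groups and $\Sp^{BG}\simeq \Sp^{BH}$.
Then
\begin{enumerate}
\item $G_e\cong H_e$,
\item $G/R(G)\cong H/R(H)$ and $|R(G)|=|R(H)|$,
\item $BG^{\wedge}_p\simeq BH^{\wedge}_p$ for every prime $p$.
\end{enumerate}
\end{thm}

The group $C_G(G_e)$ is a central extension of the kernel of
$\pi_0G\lra \Out(G_e)$, so Part (2) has the following consequence.

\begin{cor}
\label{cor:main}
Suppose the kernel of $\pi_0G\lra \Out(G_e)$ is nilpotent. Then for any
compact Lie group $H$,
$$\Sp^{BG}\simeq \Sp^{BH} \quad \Longleftrightarrow \quad G\cong H.$$
\end{cor}

This applies to all connected groups, to all groups with nilpotent component
group, and to normalizers of maximal tori in connected groups. For these
groups, everything forgotten by the rational model is present integrally,
including the extension. There is also a classification at a single prime.

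\begin{thm}
\label{thm:local}
If the categories of $p$-complete free $G$-spectra and $p$-complete free
$H$-spectra are equivalent, then $BG^{\wedge}_p\simeq BH^{\wedge}_p$. The
converse holds if $\pi_0G$ and $\pi_0H$ are $p$-groups.
\end{thm}

We stop short of determining $G$ when $R(G)\neq 1$, and some restriction of
this kind is to be expected: Hertweck \cite{Hertweck} found non-isomorphic
finite groups with isomorphic integral group rings. We also make no progress
here on the conjectured algebraic model for rational $G$-spectra with
arbitrary isotropy (see \cite{GStori, GSp2}).

\subsection{Conventions}
We identify $\Sp^{BG}$ with the $\infty$-category of functors from $BG$ to
spectra \cite[Section 6]{MNN}. An equivalence means an equivalence of
$\infty$-categories, such as arises from a zig-zag of Quillen equivalences.
We write $[\cdot,\cdot]_G$ for homotopy classes of maps in $\Sp^{BG}$, and
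$Y_+$ for the suspension spectrum of a space $Y$ with a basepoint added.
Conjugation by $g$ is written $c_g$. For a finite group $P$, the finite set of
conjugacy classes of homomorphisms $P\lra G$ is written $\Rep(P,G)$. When an
object attached to $G$ has been given a name, the corresponding object for
$H$ carries a prime.

\section{The proof}

\subsection{Organization of the paper}
We pass from an equivalence of categories to an isomorphism of groups in five
steps.
\begin{multline*}
\Sp^{BG}\simeq \Sp^{BH}
\;\stackrel{(1)}{\Longrightarrow}\; (BG_+\lra BH_+)
\;\stackrel{(2)}{\Longrightarrow}\; (\Rep(P,G)\lra \Rep(P,H))\\
\stackrel{(3)}{\Longrightarrow}\; (S_p\cong S'_p)
\;\stackrel{(4)}{\Longrightarrow}\; (T\cong T')
\;\stackrel{(5)}{\Longrightarrow}\; (G/R(G)\cong H/R(H)).
\end{multline*}

Step (1) uses the action of the cohomology of $BH$ on the image of the trivial
$G$-spectrum. This gives a stable map which respects diagonals, and we never
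need to identify the image itself (Section \ref{sec:stable}).

Step (2) shows that, out of the classifying space of a finite $p$-group $P$,
any such map comes from a homomorphism. This depends on the Segal conjecture
(Section \ref{sec:segal}).

Step (3) applies this to the equivalence and to its inverse, and gives an
isomorphism of Sylow subgroups which preserves conjugacy. Theorem
\ref{thm:local} and Theorem \ref{thm:main}(3) follow (Section
\ref{sec:sylow}).

Step (4) uses rational cohomology to show that these isomorphisms, for the
different primes, all come from one isomorphism of maximal tori (Section
\ref{sec:torus}).

Step (5) is group theory. The roots are recovered at the prime $2$ (Section
\ref{sec:roots}), and the subgroup $R(G)$ is located and factored out (Section
\ref{sec:residual}). We then assemble the normalizer of the torus (Section
\ref{sec:normalizer}) and finally the group (Section \ref{sec:group}).

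The results we quote about the Segal conjecture and about Sylow subgroups are
stated in Appendix \ref{sec:quoted}.

\subsection{Relationship to other results}
Notbohm \cite{Notbohm} proved that a compact Lie group is determined by the
space $BG$. For its determination by the normalizer of a maximal torus see
\cite{CWW, Notbohm, Haemmerli}. The hypothesis of Theorem \ref{thm:main}
supplies neither of these objects. For finite nilpotent groups the model for
Corollary \ref{cor:main} is the theorem of Roggenkamp and Scott \cite{RS} on
isomorphisms of integral group rings. Carmeli, Nikolaus and Yuan \cite{CNY}
determine the maps of commutative ring spectra between spherical group rings
of finitely generated abelian groups.

Several of the ingredients have a history. The action of group cohomology on
modules, and its finiteness, is the standard route to invariants of derived
equivalences in block theory \cite{Linckelmann}. For finite groups, recovering
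fusion from the sets $\Rep(P,G)$ is due to Martino and Priddy \cite{MP}, and
Ragnarsson \cite{Ragnarsson} recovers it from stable maps using the Segal
conjecture. Step (4) is in the manner of Adams and Mahmud \cite{AM}. The use
of root subgroups to control automorphisms of the normalizer follows Andersen
and Grodal \cite{AG}.

\section{From an equivalence to a stable map}
\label{sec:stable}

Let $\Phi$ be an equivalence from free $G$-spectra to free $H$-spectra. Until
the end of Section \ref{sec:sylow} we also allow $\Phi$ to be an equivalence
of the $p$-complete categories, in which case all spectra and smash products
are understood to be completed.

We call a stable map $Y_+\lra Z_+$ {\em multiplicative} if it commutes up to
homotopy with the diagonals and with the projections to the sphere. Such a map
induces a ring homomorphism in cohomology. Composites of multiplicative maps
are multiplicative, as are maps of spaces.

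\begin{prop}
\label{prop:stable}
There is a multiplicative map $a: BG_+\lra BH_+$ such that $H^*(BG;\Fp)$ is a
finitely generated module over $H^*(BH;\Fp)$ via $a^*$. In the integral case
this holds for all primes $p$.
\end{prop}

\begin{proof}
Give the sphere $\bS$ the trivial action, so that
$E^0(BG)=[\bS,E\sm \bS]_G$ for any spectrum $E$, and put $X=\Phi(\bS)$.
Since $\Phi$ preserves colimits, it commutes coherently with smashing with
non-equivariant spectra \cite[4.8.2]{HA}. We therefore have a map
$$\alpha: E^0(BH)=[\bS,E\sm\bS]_H\stackrel{\sm X}{\lra}[X,E\sm X]_H
\cong [\bS,E\sm \bS]_G=E^0(BG),$$
natural in $E$. By the Yoneda lemma $\alpha=a^*$, where $a$ is the image of the
identity map of $BH_+$.

The external product of $u\in E^0(BH)$ and $v\in F^0(BH)$ is the composite
$$\bS\stackrel{u}{\lra}E\sm\bS\stackrel{E\sm v}{\lra}E\sm F\sm \bS.$$
Both smashing with $X$ and applying $\Phi^{-1}$ preserve such composites, and
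they preserve identity maps. Hence $\alpha(uv)=\alpha(u)\alpha(v)$ and
$\alpha(1)=1$. Taking $u$ and $v$ to be the identity of $BH_+$ shows that $a$
is multiplicative.

For finite generation, note that $H_+/p$ is compact. Thus $\Phi^{-1}(H_+/p)$
lies in the thick subcategory generated by $G_+$, and the spectrum of maps
from it to $\bS$ has finite dimensional mod $p$ homology. This is also the
spectrum of maps from $H_+/p$ to $X$, which is $\Sigma^{-1}X/p$. So $X$ has
finite dimensional mod $p$ homology, and $M=F(X,H\Fp\sm X)$ is a local system
of $H\Fp$-modules on $BH$ with finite dimensional homotopy. We have
$$H^*(BG;\Fp)\cong [X,H\Fp\sm X]^*_H=H^*(BH;M),$$
and by the definition of $\alpha$ this is an isomorphism of
$H^*(BH;\Fp)$-modules.

Now use Venkov's argument. Embed $H$ in $U(n)$. The Serre spectral sequence of
$BH\lra BU(n)$ with coefficients in $M$ has
$$E_2=H^*(BU(n);\Fp)\otimes H^*(U(n)/H;M),$$
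and the second factor is finite dimensional. Hence $H^*(BH;M)$ is already
finitely generated over the Noetherian ring $H^*(BU(n);\Fp)$.
\end{proof}

\section{The Segal conjecture argument}
\label{sec:segal}

\begin{prop}
\label{prop:grouplike}
If $P$ is a finite $p$-group, every multiplicative map
$x: BP_+\lra (BH_+)^{\wedge}_p$ is homotopic to $B\varphi$ for a unique
$[\varphi]\in \Rep(P,H)$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:segal}, $x$ is a $\Z_p$-linear combination of the
generators $[Q,\psi]$. It has marks $m_Q(x)\in \Z_p[\Rep(Q,H)]$ for
$Q\leq P$. Write $m_Q(x)=\sum\lambda_{\varphi}[\varphi]$. Marks are natural in
$H$ and preserve external products, so multiplicativity gives
$$\sum_{\varphi}\lambda_{\varphi}[(\varphi,\varphi)]=
\sum_{\varphi,\psi}\lambda_{\varphi}\lambda_{\psi}[(\varphi,\psi)]
\qquad \mbox{and}\qquad \sum_{\varphi}\lambda_{\varphi}=1.$$
It follows that $m_Q(x)$ is a single class $[\varphi_Q]$.

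Put $\varphi=\varphi_P$, and suppose that $y=x-[P,\varphi]$ is non-zero. Among
the generators $[Q,\psi]$ occurring in $y$, choose one with $|Q|$ maximal. The
formula for the marks gives
$$m_Q(y)=\sum_{w\in N_P(Q)/Q}w\cdot z,$$
where $z$ is a non-zero combination of classes from distinct orbits. In
particular $m_Q(y)\neq 0$. Since $m_P(y)=0$ we have $Q\neq P$, so $N_P(Q)/Q$
is a non-trivial $p$-group. It fixes $[\varphi|_Q]$, so the coefficient of
$[\varphi|_Q]$ in $m_Q(y)$ is divisible by $p$. On the other hand
$m_Q(y)=[\varphi_Q]-[\varphi|_Q]$ is non-zero, so this coefficient is $-1$.
This contradiction shows that $x=[P,\varphi]$. Uniqueness follows on applying
$m_P$.
\end{proof}

Applying this to the composites $a\circ B\varphi$, we obtain functions
$$\theta:\Rep(P,G)\lra\Rep(P,H),\qquad a\circ B\varphi\simeq B\theta(\varphi),$$
where the homotopy holds after $p$-completion. By uniqueness they are natural
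in the finite $p$-group $P$. In the same way $\Phi^{-1}$ gives natural
functions $\theta':\Rep(P,H)\lra \Rep(P,G)$.

\section{Passage to Sylow subgroups}
\label{sec:sylow}

We need some notation, which remains in force for the rest of the paper. Let
$T$ be a maximal torus of $G$, and put
$$N=N_G(T),\qquad C=C_G(T),\qquad W=N/C.$$
Thus $W$ is the finite group of automorphisms of $T$ induced by $G$. Let
$T_{\tor}$ be the torsion subgroup of $T$ and $T_p$ its $p$-primary part. Both
are dense in $T$.

Since $T/T_{\tor}$ is a rational vector space, we may choose a subgroup $\Nd$
with $\Nd T=N$ and $\Nd\cap T=T_{\tor}$. It is locally finite. Since
$T_{\tor}/T_p$ is uniquely $p$-divisible, we may choose $S_p\leq \Nd$ so that
$S_p\cap T=T_p$ and $S_p/T_p$ is a Sylow $p$-subgroup of $N/T$. This is a Sylow
subgroup of $G$ in the sense of Theorem \ref{thm:BLO}. Finally put
$$\Cd=\Nd\cap C,\qquad Q_p=S_p\cap C,\qquad W_p=S_p/Q_p,$$
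so that $W_p$ is a Sylow $p$-subgroup of $W$.

An isomorphism $f:S_p\lra S'_p$ {\em preserves fusion} if the following holds
for every $P\leq S_p$: a homomorphism $\varphi:P\lra S_p$ is conjugation by an
element of $G$ if and only if $f\varphi f^{-1}$ is conjugation by an element
of $H$.

\begin{prop}
\label{prop:fusion}
There is a fusion preserving isomorphism $f_p:S_p\lra S'_p$ whose restriction
to each finite subgroup $P$ represents $\theta(P\hookrightarrow G)$.
\end{prop}

\begin{proof}
Write $S_p$ as an increasing union of finite subgroups $P_n$. By naturality we
may choose representatives $P_n\lra H$ of $\theta(P_n\hookrightarrow G)$
successively, each extending the one before. This gives $f:S_p\lra H$.

Suppose $f$ kills a subgroup $P$ of order $p$. Then the composite
$$H^*(BH;\Fp)\stackrel{a^*}{\lra} H^*(BG;\Fp)\lra H^*(BP;\Fp)$$
vanishes in positive degrees. Both maps are finite, the first by Proposition
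\ref{prop:stable} and the second by Venkov's argument. This is impossible,
since $H^*(BP;\Fp)$ is infinite dimensional. So $f$ is injective, and by
Theorem \ref{thm:BLO} we may conjugate it to have image in $S'_p$. Similarly
$\theta'$ gives an injection $f':S'_p\lra S_p$.

An injective endomorphism of $S_p$ maps $T_p\cong(\Z/p^{\infty})^r$ onto
itself. It then induces an injection of the finite group $S_p/T_p$, so it is
bijective. Applying this to $f'f$, and likewise to $ff'$, we see that $f$ and
$f'$ are isomorphisms.

Let $P$ be a finite $p$-group. Each class in $\Rep(P,G)$ is represented by some
$\varphi:P\lra S_p$, and $\theta'\theta[\varphi]=[f'f\varphi]$. Thus
$\theta'\theta$ is a surjective self-map of a finite set, and so $\theta$ is
injective. Two homomorphisms $P\lra S_p$ are therefore conjugate in $G$ if and
only if their composites with $f$ are conjugate in $H$. This is the fusion
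condition for finite subgroups. Any subgroup of $S_p$ is an increasing union of
finite ones, and the elements realizing a given conjugation on each of these
form a decreasing sequence of non-empty closed sets. The general case follows
by compactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local} and Theorem \ref{thm:main}(3)]
Proposition \ref{prop:fusion} and Theorem \ref{thm:BLO} give
$BG^{\wedge}_p\simeq BH^{\wedge}_p$. For the converse, if $\pi_0G$ is a
$p$-group it acts nilpotently on $H_*(BG_e;\Fp)$. By \cite[II.5.1]{BK} the
loop map $G\lra \Omega(BG^{\wedge}_p)$ is then a mod $p$ equivalence. Thus
$BG^{\wedge}_p$ determines the ring spectrum $\bS[G]^{\wedge}_p$, and hence
its $p$-complete modules.
\end{proof}

\section{The maximal torus}
\label{sec:torus}

From now on $\Phi$ is an equivalence of the integral categories, so that a
single map $a$ serves for all primes. By a {\em matching} of $G$ with $H$ we
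mean an isomorphism $A:T\lra T'$ together with, for every prime $p$, a fusion
preserving isomorphism $f_p:S_p\lra S'_p$ which agrees with $A$ on $T_p$.

\begin{prop}
\label{prop:matching}
For a suitable choice of the subgroups $S'_p$ there is a matching of $G$ with
$H$.
\end{prop}

\begin{proof}
Put $L=\pi_1T$. The map $f_p$ of Proposition \ref{prop:fusion} takes the
maximal divisible subgroup $T_p$ onto $T'_p$, so it gives an isomorphism
$A_p:L\otimes\Z_p\lra L'\otimes \Z_p$. By Borel's theorem, $H^*(BG;\Q)$ is the
ring of $W$-invariant polynomial functions on $L\otimes\Q$, and similarly for
$H$. We claim that
\begin{equation}
\label{eq:admissible}
u\circ A_p=a^*u\qquad\mbox{for all } u\in H^*(BH;\Q).
\end{equation}
It suffices to treat an integral class $u$ of degree $2j>0$. Both sides then
lie in $H^{2j}(BT;\Z_p)$. By Proposition \ref{prop:fusion} they have the same
restriction to the subgroup of $T$ killed by $p^n$, and the kernel of this
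restriction is $p^nH^{2j}(BT;\Z_p)$. Letting $n$ increase proves the claim.

Regard (\ref{eq:admissible}) as a system of rational polynomial equations for
an unknown linear map. Suppose $B$ and $B'$ are solutions over an
algebraically closed field $K$ of characteristic zero. Invariants separate the
orbits of $W'$, so $L\otimes K$ is the union of the subspaces $\ker(B'-wB)$ for
$w\in W'$. Hence $B'=wB$ for some $w$.

The solutions thus form a non-empty finite variety over $\Q$, and there is a
solution $A$ whose entries generate a number field $F$. Every embedding of $F$
in $\overline{\Q}_p$ takes $A$ to some $wA_p$, and so has image in $\Q_p$.
Every prime therefore splits completely in $F$, and $F=\Q$ by Minkowski's
theorem. Now $A=w_pA_p$ for each $p$, with $w_p\in W'$, so $A$ is an
isomorphism $L\lra L'$. It remains to conjugate $f_p$ and $S'_p$ by an element
of $\Nd'$ lifting $w_p$.
\end{proof}

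From here on we use only the existence of a matching. The automorphisms of
$T_p$ induced by $G$ are precisely the elements of $W$, so $AWA^{-1}=W'$. We
use $A$ to identify $W$ with $W'$. Then $f_p(Q_p)=Q'_p$, and $f_p$ induces the
identity on $W_p$.

The passage to matchings does lose information. Let a generator of $\Z/3$ act
on $\Z/7\times\Z/13$ by $(2,3)$ or by $(2,9)$. The two semidirect products
admit a matching but are not isomorphic. This is why our method leaves $R(G)$
undetermined.

\section{Root subgroups}
\label{sec:roots}

Let $s\in W$ be a reflection of $L\otimes \Q$. We write $T_s\leq T$ for the
circle it inverts and $K_s$ for the identity component of the subgroup it
fixes, so that $T=T_sK_s$. We call $s$ a {\em root reflection} if it is the
reflection in a root $\alpha$ of $G_e$. In that case the commutator subgroup
$D_s$ of $C_G(K_s)_e$ is $SU(2)$ or $SO(3)$, with maximal torus $T_s$, and we
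put
$$\cR_s=(D_s\cap N)\setminus T_s .$$
This is a coset of $T_s$, and all its elements have square
$h_s=\alpha^{\vee}(-1)$. For $n\in N$ we have
$n\cR_sn^{-1}=\cR_{nsn^{-1}}$. In particular conjugation by $C$ preserves
$\cR_s$.

\begin{lemma}
\label{lem:root}
Let $s\in W_2$ be a reflection.
\begin{enumerate}
\item If $s$ is a root reflection then $\cR_s$ meets $S_2$.
\item Suppose $x\in S_2$ acts on $T$ by $s$. Then $s$ is a root reflection and
$x\in\cR_s$ if and only if $gxg^{-1}\in T_s$ for some $g\in C_G(K_s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The normal subgroups $(N\cap G_e)/T$ and $C/T$ of $N/T$ meet trivially.
Their product contains every element lying over $s$. It meets the Sylow
subgroup $S_2/T_2$ in a Sylow subgroup of the product, which is the product of
its intersections with the two factors. Hence there is $x\in S_2\cap G_e$ lying
over $s$. Write $x=nk$ with $n\in\cR_s$ and $k\in K_s$. Then $x^2=h_sk^2$, so
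$k\in T_2$ and $n\in S_2$.

(2) An element of $\cR_s$ is conjugate in $D_s$ to an element of $T_s$, and
$D_s$ centralizes $K_s$. Conversely, suppose $g$ exists. Then $x$ lies in the
connected group $C_G(K_s)_e$, which has maximal torus $T$ and semisimple rank
at most one. Since $x$ acts on $T$ by $s$, the semisimple rank is one and $s$
is a root reflection. Finally $D_s$ is normal in $C_G(K_s)$ and contains $T_s$,
so $x\in D_s$.
\end{proof}

\begin{cor}
\label{cor:roots}
The groups $G$ and $H$ have the same root reflections, and $A$ is an
isomorphism of the root data of $G_e$ and $H_e$. For root reflections
$s\in W_2$ we have $f_2(\cR_s\cap S_2)=\cR'_s\cap S'_2$.
\end{cor}

\begin{proof}
The condition in Lemma \ref{lem:root}(2) says that there is a conjugation map
from $\langle K_s\cap T_2,x\rangle$ to $S_2$ which fixes $K_s\cap T_2$ and
takes $x$ into $T_s\cap T_2$. It is therefore preserved by $f_2$ and by
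$f_2^{-1}$. Together with Lemma \ref{lem:root}(1) this proves the last
assertion, shows that the root reflections in $W_2$ agree, and gives
$A(h_s)=h'_s$ for these. Every reflection is conjugate into $W_2$, so the last
two statements hold throughout $W$.

The coroot $\alpha^{\vee}:S^1\lra T_s$ is an isomorphism if $h_s\neq 1$ and a
double cover if $h_s=1$, so it is determined up to sign by $s$ and $h_s$. The
root is then determined by the formula
$t\,s(t)^{-1}=\alpha^{\vee}(\alpha(t))$.
\end{proof}

By the isomorphism theorem for compact connected groups
\cite[\S 4]{Bourbaki}, $A$ extends to an isomorphism $G_e\lra H_e$. This proves
Theorem \ref{thm:main}(1).

\section{Reduction to a nilpotent centralizer}
\label{sec:residual}

Put $R=R(G)$ and $R'=R(H)$. An automorphism of $G_e$ which fixes $T$ pointwise
is conjugation by an element of $T$ \cite[\S 4]{Bourbaki}, so that
$C=T\cdot C_G(G_e)$. Since $T$ is central in $C$, the group $R$ is also the
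last term of the lower central series of $C$, and of any subgroup which maps
onto $C/T$. In particular $R\leq\Cd$.

\begin{lemma}
\label{lem:residual}
The group $R\cap S_p$ is a Sylow $p$-subgroup of $R$, and
$f_p(R\cap S_p)=R'\cap S'_p$.
\end{lemma}

\begin{proof}
The group $\Cd$ is an increasing union of finite subgroups $F$ with $FT=C$ and
$(F\cap Q_p)T_p=Q_p$. For such an $F$, the group $F\cap Q_p$ is a Sylow
$p$-subgroup, and $R$ is the last term of the lower central series. Thus $R$
is normal of index prime to $p$ in $O^p(F)$, and $R\cap S_p=O^p(F)\cap Q_p$ is
a Sylow subgroup of $R$.

Now apply Theorem \ref{thm:hyperfocal} to each $F$, noting that $F$ and $C$
induce the same conjugations on subgroups of $C$. We find that $R\cap S_p$ is
generated by the elements $x^{-1}\beta(x)$, where $x$ lies in a finite subgroup
$P\leq Q_p$ and $\beta$ is an automorphism of $P$ of order prime to $p$ induced
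by $C$. An automorphism of $P$ is induced by $C$ precisely when it extends to a
conjugation map on $PT_p$ which fixes $T_p$ pointwise. This description is
preserved by $f_p$ and its inverse.
\end{proof}

\begin{prop}
\label{prop:quotient}
We have $|R|=|R'|$, and the matching of $G$ with $H$ induces a matching of
$G/R$ with $H/R'$.
\end{prop}

\begin{proof}
The orders agree by Lemma \ref{lem:residual}, which also shows that
$A(T\cap R)=T'\cap R'$. The maximal torus $TR/R$ of $G/R$ has normalizer $N/R$
and centralizer $C/R$. We may use $\Nd/R$ and $S_pR/R$ as the chosen subgroups
of $G/R$. The maps $A$ and $f_p$ pass to isomorphisms of the quotients.

To see that fusion is preserved, it is enough to lift conjugation maps. Suppose
$g\in G$ conjugates a subgroup of $S_pR/R$ into $S_pR/R$, and let $P$ be its
inverse image in $S_p$. Then $gPg^{-1}$ acts on the set $S_pR/S_p$ through a
finite $p$-group. This set has cardinality prime to $p$, so there is a fixed
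point $rS_p$ with $r\in R$. Now $r^{-1}g$ conjugates $P$ into $S_p$ and lifts
the given map. The same argument applies to $H$.
\end{proof}

Since $C/R$ and $C'/R'$ are nilpotent, Theorem \ref{thm:main}(2) is reduced to
the following statement, which occupies the next two sections.

\begin{prop}
\label{prop:nilpotent}
If $C$ and $C'$ are nilpotent and there is a matching of $G$ with $H$, then
$G\cong H$.
\end{prop}

\section{The normalizer}
\label{sec:normalizer}

We assume the hypotheses of Proposition \ref{prop:nilpotent}. The nilpotent
torsion group $\Cd$ is the restricted direct product of its primary
components, and these are the groups $Q_p$. All but finitely many of them are
abelian. The maps $f_p$ therefore combine to give an isomorphism
$f:\Cd\lra\Cd'$, equal to $A$ on $T_{\tor}$. We put
$$N_{(p)}=\Nd\Big/\bigoplus_{q\neq p}Q_q .$$
This is an extension of $W$ by $Q_p$, and $S_p$ maps isomorphically onto the
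inverse image of $W_p$ in it.

\begin{lemma}
\label{lem:extend}
The map $f$ extends to an isomorphism $\nu:\Nd\lra\Nd'$ inducing the identity
on $W$.
\end{lemma}

\begin{proof}
First we compare the outer actions of $W$. Let $n\in\Nd$ and $n'\in\Nd'$ lie
over the same element of $W$. On $Q'_p$ the map $f_pc_nf_p^{-1}$ is conjugation
by some $h\in H$. Since $T'_p\leq Q'_p$, this element acts on $T'$ as $n'$
does, and so $h\in n'\Cd'T'$. Hence $f_pc_nf_p^{-1}$ differs from $c_{n'}$ by
an inner automorphism of $Q'_p$. Only finitely many of these inner
automorphisms are non-trivial, so $f$ respects the outer actions.

By the theory of extensions with non-abelian kernel \cite[IV.6]{Brown}, $\Nd$
and $\Nd'$ now differ by a class in
$$H^2(W;Z(\Cd))=\bigoplus_pH^2(W;Z(Q_p)).$$
Its $p$th component is the difference between $N_{(p)}$ and $N'_{(p)}$. The
restriction of this component to $W_p$ vanishes, because $f_p$ is an
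isomorphism between the restricted extensions. Since $Z(Q_p)$ is $p$-primary,
restriction to $W_p$ is injective. The difference class is therefore zero.
\end{proof}

This isomorphism need not respect the root subgroups, but it can be corrected
by a transfer.

\begin{lemma}
\label{lem:correct}
There is an isomorphism of Lie groups $\nu:N\lra N'$ which extends $A$ and
satisfies $\nu(\cR_s)=\cR'_s$ for all root reflections $s$.
\end{lemma}

\begin{proof}
Start with $\nu$ from Lemma \ref{lem:extend}. We work first in $N_{(2)}$ and
$N'_{(2)}$, and put $Z=Z(Q'_2)$. The isomorphisms $f_2$ and $\nu$ from $S_2$ to
$S'_2$ agree on $Q_2$ and on $W_2$. Hence $f_2=e\cdot\nu$ for a $1$-cocycle
$e:W_2\lra Z$.

For a root reflection $s$, let $\rho_s$ be the image of $\cR_s\cap\Nd$ in
$N_{(2)}$. By Lemma \ref{lem:root}(1) and conjugation it is non-empty, and so
it is a coset of $T_s\cap T_2$. Consider the set
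$$d_s=\{z\in Z \;|\; z\,\nu(\rho_s)=\rho'_s\}.$$
It satisfies $d_{wsw^{-1}}=w\cdot d_s$ for $w\in W$. If $s\in W_2$ then
$e(s)\in d_s$ by Corollary \ref{cor:roots}. Thus $d_s$ is never empty.

We claim that $d_s$ is a cohomology class in $H^1(\langle s\rangle;Z)$. All
elements of $\nu(\rho_s)$ and of $\rho'_s$ have square $h'_s$, so each
$z\in d_s$ satisfies the cocycle condition $z\,s(z)=1$. Two elements of $d_s$
differ by an element of $T'_s\cap T'_2$. This is a coboundary, since that group
is divisible and $s$ inverts it. Conversely, multiplying $z\,\nu(\rho_s)$ by a
coboundary $y\,s(y)^{-1}$ is the same as conjugating it by $y$, and this
preserves $\rho'_s$. The claim follows.

Let $\tilde e:W\lra Z$ be a cocycle representing the corestriction of $e$. We
compute its restriction to $\langle s\rangle$ by the double coset formula. The
free orbits of $\langle s\rangle$ on $W/W_2$ contribute zero. A fixed point
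$wW_2$ contributes $w\cdot d_{w^{-1}sw}=d_s$. The number of fixed points is odd
and $2d_s=0$, so $\tilde e$ restricts to $d_s$. Replacing the isomorphism
$\nu:\Nd\lra \Nd'$ by $\tilde e\cdot\nu$, which leaves it unchanged on $\Cd$,
we may suppose that $\nu(\rho_s)=\rho'_s$ for all $s$.

Now return to $\Nd'$, and let $O'$ be the product of the $Q'_q$ with $q$ odd.
If $n\in\cR_s\cap\Nd$, then $\nu(n)$ is congruent modulo $O'$ to some
$n'\in\cR'_s\cap\Nd'$. Both elements have order dividing $4$, so each generates
a Sylow $2$-subgroup of the finite group $\langle\nu(n),n'\rangle$. These Sylow
subgroups are conjugate by an element of $O'$, and the congruence shows that
this element conjugates $\nu(n)$ to $n'$. Since $O'\leq C'$ preserves $\cR'_s$,
we conclude that $\nu(n)\in\cR'_s$.

Finally, $\nu$ agrees with $A$ on $\Nd\cap T$, so the formula
$\nu(xt)=\nu(x)A(t)$ extends it to $N=\Nd T$. As $\cR_s$ is a coset of $T_s$,
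the extension takes $\cR_s$ onto $\cR'_s$.
\end{proof}

\section{From the normalizer to the group}
\label{sec:group}

It remains to combine $\nu$ with an isomorphism of identity components. The
odd special orthogonal groups need some care, because their Weyl groups fix
non-central elements of the torus.

\begin{lemma}
\label{lem:fixed}
The subgroup of $T'$ fixed by the Weyl group of $H_e$ is a direct product
$Z(H_e)\times E$, where $E$ is normal in $N'$.
\end{lemma}

\begin{proof}
An element $t$ is fixed if and only if $\alpha^{\vee}(\alpha(t))=1$ for all
roots $\alpha$. If $\alpha^{\vee}$ is not injective then $\alpha^{\vee}/2\in L'$,
so $\alpha^{\vee}$ pairs evenly with every root. This forces $\alpha$ to be a
short root in a component of type $B_m$ with $m\geq 1$. The Weyl conjugates of
$\alpha^{\vee}/2$ span the coweight lattice of that component, so the
corresponding simple normal subgroup is $SO(2m+1)$. Having trivial centre, it
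is a direct factor.

Write $H_e=H_1\times H_2$, where $H_2$ is the product of all these factors. The
coroots of $H_1$ are injective, so the fixed elements of $T'\cap H_1$ form
$Z(H_1)=Z(H_e)$. Take $E$ to be the group of fixed elements of $T'\cap H_2$. It
is normal in $N'$ because $H_2$ is normal in $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nilpotent}]
Take $\nu$ from Lemma \ref{lem:correct}. By Corollary \ref{cor:roots} there is
an isomorphism $\phi:G_e\lra H_e$ extending $A$, and necessarily
$\phi(\cR_s)=\cR'_s$. Choose simple reflections $s_i$ and elements
$n_i\in\cR_{s_i}$. Then $\phi(n_i)$ and $\nu(n_i)$ differ by an element of
$T'_{s_i}$. If $\alpha_i$ are the corresponding simple roots of $H_e$,
conjugation by $t\in T'$ multiplies $\phi(n_i)$ by
$\alpha_i^{\vee}(\alpha_i(t))$. The $\alpha_i$ are linearly independent, so
after composing $\phi$ with such a conjugation we have $\phi(n_i)=\nu(n_i)$ for
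all $i$. Thus $\phi=\nu$ on $N\cap G_e$, and in particular
$\nu(N\cap G_e)=N'\cap H_e$.

For $n\in N$, the automorphisms $\phi c_n\phi^{-1}$ and $c_{\nu(n)}$ of $H_e$
now agree on $N'\cap H_e$. They therefore differ by conjugation by an element
of $T'$ fixed by the Weyl group. By Lemma \ref{lem:fixed} there is a unique
$\epsilon(n)\in E$ with
$$\phi c_n\phi^{-1}=c_{\epsilon(n)\nu(n)}\quad\mbox{on } H_e.$$
Uniqueness shows that $\epsilon$ is trivial on $N\cap G_e$, and that
$\nu_1(n)=\epsilon(n)\nu(n)$ defines a homomorphism $N\lra N'$.

Since maximal tori are conjugate, $G=G_eN$. Define $\Psi:G\lra H$ by
$\Psi(gn)=\phi(g)\nu_1(n)$. This is well defined because $\phi$ and $\nu_1$
agree on $N\cap G_e$, and it is a homomorphism by the displayed equation. On
identity components it is $\phi$. On component groups it is the isomorphism
$N/(N\cap G_e)\lra N'/(N'\cap H_e)$ induced by $\nu$. Hence $\Psi$ is an
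isomorphism of Lie groups.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\appendix
\section{Quoted results}
\label{sec:quoted}

Let $P$ be a finite group, and let $B_PH$ be the classifying $P$-space for
equivariant principal $H$-bundles. For $Q\leq P$, the components of $(B_PH)^Q$
are indexed by $\Rep(Q,H)$. By the tom Dieck splitting,
$A(P,H)=\pi_0^P((B_PH)_+)$ is free abelian on classes $[Q,\psi]$, one for each
$P$-conjugacy class of pairs with $Q\leq P$ and $[\psi]\in\Rep(Q,H)$. Geometric
fixed points give the {\em marks}
$$m_Q:A(P,H)\lra\Z[\Rep(Q,H)],\qquad
m_Q[Q_1,\psi]=\sum_{gQ_1\in(P/Q_1)^Q}[\psi\circ c_{g^{-1}}|_Q].$$
They are natural in $H$, and they preserve the external products
$A(P,H)\times A(P,H)\lra A(P,H\times H)$.

\begin{thm}[May, Snaith and Zelewski \cite{MSZ}]
\label{thm:segal}
If $P$ is a finite $p$-group and $H$ is a compact Lie group, then passage to
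Borel completion gives an isomorphism
$$A(P,H)\otimes\Z_p\cong[BP_+,(BH_+)^{\wedge}_p].$$
\end{thm}

This isomorphism takes $[P,\varphi]$ to $B\varphi$. It is natural in $H$, and it
preserves external products because Borel completion is lax monoidal.

A group is {\em discrete $p$-toral} if it has a normal subgroup
$(\Z/p^{\infty})^r$ whose quotient is a finite $p$-group. The first part of the
next theorem is \cite[9.3]{BLO}. The second combines \cite[9.10]{BLO} with the
uniqueness of linking systems \cite{LL}.

\begin{thm}
\label{thm:BLO}
Let $G$ and $H$ be compact Lie groups, with $S_p$ and $S'_p$ as in Section
\ref{sec:sylow}.
\begin{enumerate}
\item Every discrete $p$-toral subgroup of $G$ is conjugate into $S_p$.
\item If there is a fusion preserving isomorphism $S_p\lra S'_p$, then
$BG^{\wedge}_p\simeq BH^{\wedge}_p$.
\end{enumerate}
\end{thm}

Finally we need the hyperfocal subgroup theorem. Here $O^p(F)$ is the smallest
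normal subgroup of $F$ whose index is a power of $p$.

\begin{thm}[Puig {\cite[1.1]{Puig}}]
\label{thm:hyperfocal}
If $F$ is a finite group with Sylow $p$-subgroup $S$, then $S\cap O^p(F)$ is
generated by the elements $x^{-1}\beta(x)$, where $x\in P\leq S$ and $\beta$ is
an automorphism of $P$ of order prime to $p$ induced by conjugation in $F$.
\end{thm}

\end{document}
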